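\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{prop*}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}^{2}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1: #2}\medskip}

\begin{document}

\title{The nonorientable $\CP$-genus of knots is unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonorientable $\CP$-genus $\gamma_{\CP}(K)$ of a knot $K$ is the least
first Betti number of a smooth nonorientable surface bounded by $K$ in the
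punctured complex projective plane. Sato and Tange asked whether it can be
arbitrarily large, and showed that it can if the surface is required to be
null-homologous mod $2$. We remove this requirement. For odd $m$ we prove that
\[
\frac{m-3}{2}\leq\gamma_{\CP}\left(T_{m^{2}+1,\,m^{2}+m+1}\right)\leq m,
\]
and we deduce that every positive integer is the nonorientable $\CP$-genus of a
torus knot. The locally flat version of the invariant never exceeds $3$. The
lower bound comes from a conflict between the knot Floer invariant $\upsilon$
and Furuta's $10/8$ theorem.
\end{abstract}

\maketitle

\section{Introduction}

How simple a surface a knot can bound depends on the four-manifold in which we
look for it. In a punctured $S^{2}\times S^{2}$ or $\CP\#\CPb$, every knot
bounds a smooth disk \cite{Norman,Suzuki}. In the four-ball, no fixed surface
serves for all knots, by work of Murasugi \cite{Murasugi} in the orientable case
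and of Batson \cite{Batson} in the nonorientable case. The complex projective
plane lies between these extremes. There every knot bounds a locally flat
orientable surface of genus at most one \cite[Corollary 1.12]{KPRT}, while
Marengon, Miller, Ray and Stipsicz have shown that the genus of a smooth
orientable surface may have to be arbitrarily large \cite{MMRS}.

Their proof uses the degree of the surface twice. The invariant $\tau$ forces the
degree to be large, and a prime dividing the degree then provides a branched
cover whose signature bounds the genus. A nonorientable surface has a degree only
mod $2$. When that degree is even there is still a double branched cover, and
Sato and Tange used it to prove that the genus of such surfaces is unbounded
\cite{ST}. (Sato later did the same for null-homologous surfaces in spin
four-manifolds \cite{Sato}.) When the degree is odd, the complement of the
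surface has trivial first homology, and there is no cyclic branched cover at all.
Thus the following case of \cite[Problem 1]{ST} has, to our knowledge, stayed
open.

\medskip

\textbf{Question.} Is there a number $h$ such that every knot bounds a smooth
nonorientable surface with $b_{1}\leq h$ in the punctured $\CP$?

\medskip

Torus knots already show that there is not.

\begin{thm}\label{thm:main}
Let $m$ be a positive odd integer. If $F$ is a smooth surface in the punctured
$\CP$ bounded by $T_{m^{2}+1,\,m^{2}+m+1}$, orientable or not and in either
mod $2$ homology class, then
\[
b_{1}(F)\geq\frac{m-3}{2}.
\]
\end{thm}

This is a special case of a statement about all definite manifolds. For positive
odd integers $m$ and $k$, put
\[
K_{m,k}=T_{km+1,\,(k+1)m+1}.
\]

\begin{thm}\label{thm:definite}
Let $X$ be a smooth, closed, simply connected, positive definite four-manifold
with $b_{2}(X)=n$, and let $F$ be a smooth surface in the punctured $X$ bounded
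by $K_{m,k}$.
\begin{enumerate}
\item[(a)] If $F$ is null-homologous mod $2$, then $b_{1}(F)\geq\frac{m-1}{2}-n$.
\item[(b)] If $F$ is characteristic, then $b_{1}(F)\geq\frac{m+k-4}{3}-\frac{3n}{2}$.
\end{enumerate}
\end{thm}

Part (a) is a bound of the kind found by Sato and Tange. Part (b) supplies what
was missing, since the nonzero mod $2$ class of $\CP$ is characteristic.

We fix some conventions. Four-manifolds are smooth and oriented, and surfaces are
compact, connected and smoothly embedded unless we say otherwise. For a closed
$X$ we write $X^{\circ}$ for the complement of an open ball, and we give
$\partial X^{\circ}=S^{3}$ the boundary orientation. A surface
$F\subset X^{\circ}$ bounded by a knot has a class in
$H_{2}(X^{\circ},S^{3};\Z/2)\cong H_{2}(X;\Z/2)$. It is \emph{characteristic} if
$F\cdot a\equiv a\cdot a\pmod 2$ for every class $a$. Its \emph{normal Euler
number} $e(F)$ is the obstruction to extending the Seifert framing of
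$\partial F$ to a nonvanishing normal field. For orientable $F$ this is
$[F]\cdot[F]$. Following \cite{ST}, $\gamma_{X}(K)$ is the least value of
$b_{1}(F)$ over nonorientable $F\subset X^{\circ}$ bounded by $K$. Positive torus
knots have negative signature, and the standard M\"obius band bounded by
$T_{2,2\ell+1}$ has $e=-2(2\ell+1)$.

It is useful to recall what the double branched cover gives. If $X$ is closed and
simply connected, and $F\subset X^{\circ}$ is nonorientable, null-homologous mod
$2$ and bounded by $K$, then
\[
\left|\sigma(K)+\sigma(X)-\frac{e(F)}{2}\right|\leq b_{2}(X)+b_{1}(F);
\]
see \cite{Yasuhara96} and \cite[Theorem 1.5]{ST}. For positive definite $X$ of
rank $n$, this yields
\begin{equation}\label{eq:sig}
e(F)\leq 2\sigma(K)+4n+2b_{1}(F).
\end{equation}
The same holds for orientable $F$, as one sees by first summing $F$ with a
standard $\RP\subset S^{4}$ of Euler number $2$. An upper bound on $e(F)$ becomes
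a genus bound once it is set against a lower bound on $e(F)$ from another source.
This is Batson's method in the four-ball \cite{Batson}, where the other source is
a Heegaard Floer correction term.

We follow this pattern with two new inputs. The first replaces \eqref{eq:sig} for
characteristic surfaces, and is stated in the closed case.

\begin{prop}\label{prop:closed}
Let $G$ be a closed characteristic surface in a closed simply connected
four-manifold $Z$, and let $h=2-\chi(G)$. Then
\[
e(G)\leq\max\left\{2,\ \sigma(Z)+8b^{+}(Z)+4h\right\}.
\]
\end{prop}

Bounds of this type were first derived from the $10/8$ theorem by Levine,
Ruberman and Strle \cite[Section 10]{LRS}. We give a proof because we need a form
which survives a large number of blow-ups. It begins by trading one crosscap for
a stabilization of $Z$, a device of Yasuhara \cite{Yasuhara96} and Batson
\cite{Batson}.

The second input is the lower bound. Let $\upsilon(K)=\Upsilon_{K}(1)$ be the
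invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS1}.

\begin{prop}\label{prop:upsilon}
Let $X$ be closed, simply connected and positive definite. Every surface
$F\subset X^{\circ}$ bounded by $K$, in any homology class, satisfies
\[
e(F)\geq 4\upsilon(K)-2b_{1}(F).
\]
\end{prop}

For $X=S^{4}$ this is a theorem of \cite{OSS2}. We deduce the general case from
the correction term inequality of Batson and Sato--Tange, which is not strong
enough for our knots when applied to them directly.

To combine the two propositions, we close up $F$ with a characteristic disk lying
in some other manifold. Such caps go back to Yasuhara's work on sliceness in
$\CP$ \cite{Yasuhara91}.

\begin{thm}\label{thm:cap}
Suppose that $K$ bounds a characteristic disk $\Delta\subset V^{\circ}$, where
$V$ is closed and simply connected. Let $X$ be as in Theorem \ref{thm:definite}.
Then every characteristic surface $F\subset X^{\circ}$ bounded by $K$ satisfies
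\[
4\upsilon(K)-e(\Delta)\leq
\max\left\{2b_{1}(F)+2,\ \ 6b_{1}(F)+9n-\sigma(V)+8b^{-}(V)\right\}.
\]
\end{thm}

The knot $T_{2j,2j+1}$ shows why the left side can be large. It can be unknotted
by one full twist on $2j$ strands, and also by one full twist on $2j+1$ strands.
It therefore bounds disks of both degrees in $(\CPb)^{\circ}$. The invariant
$\upsilon$ records the smaller degree, for $4\upsilon=-(2j)^{2}$, but it is the
disk of larger degree which is characteristic. The difference
$(2j+1)^{2}-(2j)^{2}$ has to be paid for in genus. The knots $K_{m,k}$ are chosen
so that this gap and the gap between $\upsilon$ and $\sigma/2$ are large
simultaneously.

Band moves give a linear upper bound, and they fill in the intermediate values.

\begin{cor}\label{cor:values}
For odd $m$ we have $\frac{m-3}{2}\leq\gamma_{\CP}(K_{m,m})\leq m$. Every
positive integer equals $\gamma_{\CP}(K)$ for some torus knot $K$.
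\end{cor}

Smoothness is essential here. Adding a crosscap to the surfaces of \cite{KPRT}
shows that every knot bounds a locally flat nonorientable surface in
$(\CP)^{\circ}$ with $b_{1}\leq3$.

\section{Reducing a characteristic surface to a sphere}

The goal of this section is the estimate for closed surfaces.

\begin{prop*}[\textbf{\ref{prop:closed}}]
Let $G$ be a closed characteristic surface in a closed simply connected
four-manifold $Z$, and let $h=2-\chi(G)$. Then
$e(G)\leq\max\{2,\ \sigma(Z)+8b^{+}(Z)+4h\}$.
\end{prop*}

\begin{proof}
We will simplify $G$ by surgeries on $Z$. The first of five steps describes the
effect of one surgery.

\step{1}{After surgery on a circle, being characteristic is a single parity condition.}

Let $U\cong S^{1}\times B^{3}$ be a tubular neighborhood of a circle
$C\subset Z$, and let $Z'$ be obtained by replacing $U$ with $D^{2}\times S^{2}$.
Since $Z$ is simply connected, $Z'$ is the connected sum of $Z$ with an
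$S^{2}$-bundle over $S^{2}$. Hence $Z'$ is simply connected, and
\[
\sigma(Z')=\sigma(Z),\qquad b^{+}(Z')=b^{+}(Z)+1.
\]
Let $y=[\{0\}\times S^{2}]$, so that $y\cdot y=0$, and let $x\in H_{2}(Z')$ be
any class with $x\cdot y$ odd. By the exact sequence of the pair
$(Z',Z\setminus U)$, the group $H_{2}(Z';\Z/2)$ is spanned by $x$ and by classes
carried by $Z\setminus U$.

Suppose that a closed surface $G'\subset Z'$ agrees with $G$ outside $U$. For $a$
carried by $Z\setminus U$ we have $G'\cdot a\equiv G\cdot a\equiv a\cdot a$. So
$G'$ is characteristic if and only if
\begin{equation}\label{eq:parity}
G'\cdot x\equiv x\cdot x\pmod 2.
\end{equation}
We regard $B^{3}$ and $S^{2}$ as the unit ball and sphere of $\C\times\R$, and
write $v$ for the constant vector field in the $\R$ direction.

\step{2}{If $h$ is odd, one surgery turns $G$ into an orientable characteristic
surface of genus $(h-1)/2$ and self-intersection $e(G)\pm2$.}

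As $h$ is odd, $G$ is the connected sum of $\RP$ and an orientable surface of
genus $(h-1)/2$. Let $C$ be the core of the crosscap. The normal line bundle
$\lambda$ of $C$ in $G$ is nontrivial, and the normal bundle of $C$ in $Z$ is
orientable, so the latter splits as $\lambda\oplus\lambda\oplus\R$. We may
therefore choose the coordinates on $U$ so that $G\cap U$ is the M\"obius band
\[
M=\left\{\left(u^{2},(tu,0)\right):u\in S^{1},\ -1\leq t\leq1\right\}.
\]
Choose a smooth nondecreasing function $\alpha:[0,1]\to[0,\pi/2]$ with
$\alpha(\rho)=\rho$ near $0$ and $\alpha=\pi/2$ near $1$. In $D^{2}\times S^{2}$,
consider
\[
D_{\pm}=\left\{\left(\rho^{2}u^{2},\left(u\sin\alpha(\rho),\pm\cos\alpha(\rho)\right)\right):
u\in S^{1},\ 0\leq\rho\leq1\right\}.
\]
These are embedded disks, parametrized by $w=\rho u$, with boundary $\partial M$.
The surfaces $G_{\pm}=(G\setminus M)\cup D_{\pm}\subset Z'$ are orientable of
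genus $(h-1)/2$. Orient both of them by one orientation of $G\setminus M$.

The disks $D_{+}$ and $D_{-}$ project onto opposite hemispheres of $S^{2}$, so
$[G_{+}]-[G_{-}]=\pm y$. Each projects to $D^{2}$ with degree $\pm2$, so
$G_{-}\cdot y=\pm2$. It follows that $e(G_{+})$ and $e(G_{-})$ differ by exactly
$4$.

The field $v$ is normal to all of $M$. Thus
$e(G_{\pm})=e(G)+\varepsilon_{\pm}$, where $\varepsilon_{\pm}$ is the Euler
number of $D_{\pm}$ relative to $v$. Reflection in the $\R$ coordinate reverses
the orientation of $D^{2}\times S^{2}$ and exchanges $D_{+}$ with $D_{-}$. It
takes $v$ to $-v$, which defines the same framing of $\partial M$. Hence
$\varepsilon_{-}=-\varepsilon_{+}$, and the two Euler numbers are $e(G)+2$ and
$e(G)-2$ in some order.

Finally, $G_{+}\cdot x$ and $G_{-}\cdot x$ have opposite parities, because
$y\cdot x$ is odd. So one of $G_{\pm}$ satisfies \eqref{eq:parity}.

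\step{3}{If $\Sigma\subset Z$ is an orientable characteristic surface of positive
genus with $\Sigma\cdot\Sigma\equiv\sigma(Z)\pmod{16}$, one surgery lowers its
genus by one, keeping it characteristic and preserving its self-intersection.}

We recall Rokhlin's quadratic form $q:H_{1}(\Sigma;\Z/2)\to\Z/2$, following
\cite{FreedmanKirby}. Given a simple closed curve $C\subset\Sigma$, choose an
oriented surface $D\subset Z$ with boundary $C$, normal to $\Sigma$ along $C$ and
transverse to it elsewhere. Let $o(D)$ be the obstruction to extending the normal
field of $C$ in $\Sigma$ to a nonvanishing normal field on $D$. Then
\[
q(C)\equiv o(D)+\#\left(\operatorname{int}D\cap\Sigma\right)\pmod2.
\]
The form $q$ refines the intersection pairing of $\Sigma$, and
$\Sigma\cdot\Sigma-\sigma(Z)\equiv8\operatorname{Arf}(q)\pmod{16}$.

Under our hypothesis the Arf invariant is zero, so $q$ vanishes on a nonzero
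class. Represent that class by a nonseparating simple closed curve $C$, and
choose $D$ as above. Take coordinates on $U$ in which $\Sigma\cap U$ is $S^{1}$
times the vertical diameter of $B^{3}$, and $D\cap U$ is $S^{1}$ times the radius
ending at $p=(1,0)$. In $Z'$ put
\[
\Sigma'=(\Sigma\setminus U)\cup\left(D^{2}\times\{(0,\pm1)\}\right),\qquad
x=\left[(D\setminus U)\cup\left(D^{2}\times\{p\}\right)\right].
\]
The surface $\Sigma'$ is connected and orientable, and its genus is one less than
that of $\Sigma$. A constant horizontal vector field is normal both to the
annulus removed and to the disks added, so
$\Sigma'\cdot\Sigma'=\Sigma\cdot\Sigma$.

We have $x\cdot y=\pm1$ and
$\Sigma'\cdot x\equiv\#(\operatorname{int}D\cap\Sigma)$. Since $v$ extends as a
normal field over $D^{2}\times\{p\}$, we also have $x\cdot x\equiv o(D)$. Thus
\eqref{eq:parity} is the condition $q(C)=0$, and $\Sigma'$ is characteristic.

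\step{4}{An orientable characteristic surface $\Sigma\subset Z$ of genus $g$ satisfies}
\begin{equation}\label{eq:orientable}
\Sigma\cdot\Sigma\leq\max\left\{0,\ \sigma(Z)+8\left(b^{+}(Z)+g-1\right)\right\}.
\end{equation}

Write $N=\Sigma\cdot\Sigma$. If $0<N\leq\sigma(Z)$, then $b^{+}(Z)\geq1$ and
\eqref{eq:orientable} holds. So we may assume that $N>\max\{0,\sigma(Z)\}$.

First suppose that $N\equiv\sigma(Z)\pmod{16}$. This congruence is preserved by
Step 3, so we may apply that step $g$ times. We obtain a characteristic sphere of
square $N$ in a simply connected manifold of signature $\sigma(Z)$ with
$b^{+}=b^{+}(Z)+g$. Blow up $N-1$ points of the sphere. Its proper transform is a
characteristic sphere of square $1$, which we blow down. The result is a closed
simply connected manifold $W$ with even intersection form, hence a spin manifold,
and
\[
b^{+}(W)=b^{+}(Z)+g-1,\qquad\sigma(W)=\sigma(Z)-N<0.
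\]
Furuta's theorem \cite{Furuta} says that a closed spin four-manifold of negative
signature has $b^{+}\geq1-\sigma/8$. Therefore
\[
N\leq\sigma(Z)+8\left(b^{+}(Z)+g-2\right).
\]

Otherwise $N\equiv\sigma(Z)+8\pmod{16}$. Take the connected sum of $(Z,\Sigma)$
with $\CP$ and a smooth cubic curve. This increases $N$ by $9$, and each of
$\sigma$, $b^{+}$ and $g$ by $1$. The previous case now gives
$N+9\leq\sigma(Z)+1+8(b^{+}(Z)+g)$, which is \eqref{eq:orientable}.

\step{5}{Conclusion.}

If $h$ is odd, apply \eqref{eq:orientable} to the surface produced by Step 2.
This gives
\begin{equation}\label{eq:odd}
e(G)-2\leq\max\left\{0,\ \sigma(Z)+8b^{+}(Z)+4(h-1)\right\},
\end{equation}
which implies the proposition. If $h$ is even, sum $G$ with a standard $\RP$ of
Euler number $2$ lying in a small ball. The mod $2$ class is unchanged, and
\eqref{eq:odd} for the new surface reads
$e(G)\leq\max\{0,\ \sigma(Z)+8b^{+}(Z)+4h\}$.
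\end{proof}

\section{The $\upsilon$-invariant}

The knot Floer complex $CFK^{\infty}(K)$ of \cite{OSknot} is a graded complex
over $\Z/2[U,U^{-1}]$. As a vector space it has a homogeneous basis whose
elements carry two filtration levels $(i,j)$, and the differential increases
neither. Its homology in grading $0$ is $\Z/2$. Call a cycle representing the
nonzero class a \emph{generating cycle}. The two invariants we need measure how
far down such a cycle can be pushed \cite{Livingston,NiWu}:
\begin{align*}
-\upsilon(K)&=\min\{s:\text{some generating cycle lies in the region }i+j\leq s\},\\
V_{0}(K)&=\min\{r:\text{some generating cycle lies in the region }\max(i,j)\leq r\}.
\end{align*}
The second determines a correction term, by $d(S_{1}^{3}(K))=-2V_{0}(K)$. The
complex of a connected sum is the tensor product of the complexes, with
filtration levels added.

Our only geometric input from Heegaard Floer theory is the following.

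\begin{prop}[\cite{Batson,ST}]\label{prop:BST}
Let $Y$ be closed, simply connected and negative definite, and let
$F\subset Y^{\circ}$ be a nonorientable surface bounded by a knot $J$. Then
\[
\frac{e(F)}{2}\leq b_{1}(F)+2d\left(S_{-1}^{3}(J)\right).
\]
\end{prop}

This is \cite[Theorem 4]{Batson} when $Y=S^{4}$. The general case is
\cite[Proposition 1.4]{ST} together with the remark at the end of their
introduction, which covers any diagonal intersection form. Every definite form is
diagonal by Donaldson's theorem \cite{Donaldson}. Reversing orientations, we find
that a nonorientable surface bounded by $J$ in a positive definite $X^{\circ}$
satisfies
\begin{equation}\label{eq:V0}
e(F)\geq-2b_{1}(F)-8V_{0}(J).
\end{equation}

Golla and Marengon sharpened this inequality in the four-ball by using the other
invariants $V_{i}$ \cite{GM}. We sharpen it by changing the knot. Adding a
two-strand torus knot costs only one crosscap, however long the knot is, and it
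converts $V_{0}$ into $\upsilon$.

\begin{lem}\label{lem:staircase}
For every sufficiently large $\ell$ with $\ell\equiv\upsilon(K)\pmod2$,
\[
V_{0}\left(K\#T_{2,2\ell+1}\right)\leq\frac{\ell-\upsilon(K)}{2}.
\]
\end{lem}

\begin{proof}
The complex of $T_{2,2\ell+1}$ is a staircase \cite{OSlens}. It has cycles
$x_{0},\dots,x_{\ell}$ of grading $0$, with $x_{c}$ at level $(c,\ell-c)$. It has
elements $y_{1},\dots,y_{\ell}$ of grading $1$, with $y_{c}$ at level
$(c,\ell-c+1)$ and $\partial y_{c}=x_{c-1}+x_{c}$. Each $x_{c}$ is a generating
cycle.

Let $s=-\upsilon(K)$, and let $z$ be a generating cycle for $K$ in the region
$i+j\leq s$. Write $z=\sum_{a}z_{a}$, where $z_{a}$ collects the terms with
$i=a$. These terms have $j\leq s-a$. Put $r=(\ell+s)/2$, and take $\ell$ so large
that $0\leq r-a\leq\ell$ whenever $z_{a}\neq0$. Then
\[
w=z\otimes x_{0}+\partial\Big(\sum_{a}z_{a}\otimes(y_{1}+\dots+y_{r-a})\Big)
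\]
is a generating cycle for the connected sum. Expanding the boundary gives
\[
w=\sum_{a}z_{a}\otimes x_{r-a}+\sum_{c=1}^{\ell}u_{c}\otimes y_{c},
\qquad u_{c}=\partial\sum_{a\leq r-c}z_{a}.
\]
The terms of $z_{a}\otimes x_{r-a}$ have $i=r$ and $j\leq(s-a)+(\ell-r+a)=r$.

The formula for $u_{c}$ shows that its terms have $i\leq r-c$. Since $z$ is a
cycle, we also have $u_{c}=\partial\sum_{a\geq r-c+1}z_{a}$, so its terms have
$j\leq s-r+c-1$. Hence the terms of $u_{c}\otimes y_{c}$ have $i\leq r$ and
$j\leq s-r+\ell=r$. Thus $w$ lies in the region $\max(i,j)\leq r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upsilon}]
Choose $\ell$ as in the lemma. The boundary connected sum of $F$ with the
standard M\"obius band for $T_{2,2\ell+1}$ is a nonorientable surface in
$X^{\circ}$ bounded by $K\#T_{2,2\ell+1}$. Its first Betti number is
$b_{1}(F)+1$, and its Euler number is $e(F)-4\ell-2$. By \eqref{eq:V0} and the
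lemma,
\[
e(F)-4\ell-2\geq-2b_{1}(F)-2-4\ell+4\upsilon(K).
\]
The terms in $\ell$ cancel, leaving the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Glue $(X^{\circ},F)$ to $(V^{\circ},\Delta)$ with the orientation of the latter
reversed. This produces a closed characteristic surface $G=F\cup\Delta$ in
$Z=X\#(-V)$, with
\[
2-\chi(G)=b_{1}(F),\quad e(G)=e(F)-e(\Delta),\quad
\sigma(Z)=n-\sigma(V),\quad b^{+}(Z)=n+b^{-}(V).
\]
Propositions \ref{prop:upsilon} and \ref{prop:closed} bound $e(G)$ from the two
sides:
\[
4\upsilon(K)-2b_{1}(F)-e(\Delta)\leq e(G)\leq
\max\left\{2,\ 9n-\sigma(V)+8b^{-}(V)+4b_{1}(F)\right\}.
\]
Adding $2b_{1}(F)$ throughout gives the theorem.
\end{proof}

For a surface which is null-homologous mod $2$, we compare Proposition
\ref{prop:upsilon} with \eqref{eq:sig} instead, and obtain
\begin{equation}\label{eq:null}
b_{1}(F)\geq\upsilon(K)-\frac{\sigma(K)}{2}-n.
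\end{equation}

\section{Torus Knots}

Fix positive odd integers $m$ and $k$, and let $K=K_{m,k}=T_{p,q}$, where
\[
p=km+1,\qquad q=p+m=(k+1)m+1.
\]
Then $p$ is even and $q$ is odd. We need $\sigma(K)$, $\upsilon(K)$, and a
characteristic disk.

For coprime $a<b<2a$, Gordon, Litherland and Murasugi \cite[Theorem 5.2]{GLM}
proved that
\[
-\sigma(T_{a,b})-\sigma(T_{2a-b,a})=
\begin{cases}
a^{2}-2 & \text{if $a$ is even,}\\
a^{2}-1 & \text{if $a$ is odd.}
\end{cases}
\]
Put $p_{i}=im+1$ and $s_{i}=-\sigma(T_{p_{i},p_{i+1}})$, so that $s_{0}=0$ and
$s_{k}=-\sigma(K)$. Since $2p_{i}-p_{i+1}=p_{i-1}$, the sum $s_{i}+s_{i-1}$ is
$p_{i}^{2}-2$ for odd $i$ and $p_{i}^{2}-1$ for even $i>0$. Hence
$s_{1}=m^{2}+2m-1$, and for odd $i\geq3$,
\[
s_{i}-s_{i-2}=p_{i}^{2}-p_{i-1}^{2}-1=(2i-1)m^{2}+2m-1.
\]
Summing over odd $i\leq k$ gives
\begin{equation}\label{eq:sigK}
-2\sigma(K)=k(k+1)m^{2}+(k+1)(2m-1).
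\end{equation}

For $\upsilon$ we use the recursion of Feller and Krcatovich \cite{FK} and the
values computed in \cite[Proposition 6.3]{OSS1}. For coprime $a<b$, these give
\[
\upsilon(T_{a,b})=\upsilon(T_{a,b-a})+\upsilon(T_{a,a+1}),\qquad
\upsilon(T_{a,a+1})=-\left\lfloor a^{2}/4\right\rfloor.
\]
One step with $a=p$ takes $K$ to $T_{m,km+1}$, and $k$ steps with $a=m$ take that
knot to the unknot. So
\begin{equation}\label{eq:upsK}
-4\upsilon(K)=p^{2}+k(m^{2}-1)=k(k+1)m^{2}+2km+1-k.
\end{equation}
Subtracting \eqref{eq:upsK} from \eqref{eq:sigK}, we find
\begin{equation}\label{eq:gap0}
\upsilon(K)-\frac{\sigma(K)}{2}=\frac{m-1}{2}.
\end{equation}

The disk comes from twisting. Suppose that a knot bounds a disk in $V^{\circ}$,
and add a right-handed full twist to $d$ of its strands, all oriented the same
way. The twist is realized by attaching a $(-1)$-framed $2$-handle along a circle
surrounding those strands. The new knot therefore bounds a disk in
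$(V\#\CPb)^{\circ}$, whose class has coefficient $\pm d$ on the new summand and
is otherwise unchanged. For a left-handed twist the new summand is $\CP$.

Start with the unknot $T_{m,-1}$, drawn as a closed braid on $m$ strands. Adding
$k+1$ left-handed full twists turns it into $T_{m,-q}$. Redraw this knot as
$T_{q,-m}$, a closed braid on $q$ strands, and add one right-handed full twist.
The result is $T_{q,q-m}=K$. Thus $K$ bounds a disk $\Delta$ in $V^{\circ}$,
where
\[
V=\left(\#^{k+1}\CP\right)\#\CPb,\qquad[\Delta]=(m,\dots,m;q)
\]
for a suitable choice of generators. Every coefficient is odd, so $\Delta$ is
characteristic. We have $\sigma(V)=k$ and $b^{-}(V)=1$, and
\[
e(\Delta)=(k+1)m^{2}-q^{2}=-k(k+1)m^{2}-2(k+1)m-1.
\]
Comparing with \eqref{eq:upsK} gives the second gap,
\begin{equation}\label{eq:gap1}
4\upsilon(K)-e(\Delta)=2m+k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:definite}]
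Part (a) follows from \eqref{eq:null} and \eqref{eq:gap0}. For part (b), Theorem
\ref{thm:cap} and \eqref{eq:gap1} show that
\[
2m+k\leq2b_{1}(F)+2\qquad\text{or}\qquad2m+k\leq6b_{1}(F)+9n-k+8.
\]
The second alternative is the stated bound. The first gives
$b_{1}(F)\geq m+\frac{k}{2}-1$, which is stronger.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $m\geq3$. Take $X=\CP$ and $k=m$. A surface in $X^{\circ}$ is
either null-homologous mod $2$ or characteristic. In the first case
$b_{1}(F)\geq\frac{m-3}{2}$. In the second,
\[
b_{1}(F)\geq\frac{4m-17}{6}>\frac{m-5}{2},
\]
and since $m$ is odd this again gives $b_{1}(F)\geq\frac{m-3}{2}$.
\end{proof}

For the upper bound we use the band move of \cite[Section 4]{Batson}, which joins
two adjacent strands of a torus knot. It is a nonorientable cobordism of Euler
characteristic $-1$ from $T_{p,q}$ to $T_{p-2t,\,q-2t'}$. Here $t$ and $t'$ are
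the least nonnegative integers with $tq\equiv-1\pmod p$ and $t'p\equiv1\pmod q$.

\begin{proof}[Proof of Corollary \ref{cor:values}]
For $K_{m,k}$ we have $(k+1)p-kq=1$, so $t=k$ and $t'=k+1$. The move therefore
takes $K_{m,k}$ to $K_{m-2,k}$ when $m\geq3$. It takes $K_{1,k}=T_{k+1,k+2}$ to
$T_{k-1,k}$, which is $K_{1,k-2}$ when $k\geq3$ and the unknot when $k=1$. After
$(m+k)/2$ moves we reach the unknot. Capping with a disk shows that
$\gamma_{\CP}(K_{m,k})\leq(m+k)/2$, and with Theorem \ref{thm:main} this proves
the first claim.

Each cobordism can be attached to a surface in $(\CP)^{\circ}$ in either
direction, so a move changes $\gamma_{\CP}$ by at most $1$. Along the sequence of
torus knots joining $K_{m,m}$ to the unknot, $\gamma_{\CP}$ thus takes every
value from $1$ to $\gamma_{\CP}(K_{m,m})$. The latter tends to infinity with $m$.
\end{proof}

\begin{rem*}
The determinant of $K_{m,m}$ is $m^{2}+m+1$. When $m\equiv5$ or $7\pmod8$, this
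is $\pm1$ mod $8$, so the Arf invariant vanishes. By \cite[Theorem 1.2]{MMRS},
these knots bound locally flat \emph{disks} in $(\CP)^{\circ}$, although every
smooth surface they bound there has $b_{1}\geq\frac{m-3}{2}$.
\end{rem*}

Theorem \ref{thm:definite} shows that $\gamma_{X}$ is unbounded for every closed
simply connected $X$ with $b_{2}(X)=1$. (If $X$ is negative definite, take mirror
images.) For $X=\#^{n}\CP$ with $n\geq2$, it covers only two of the $2^{n}$
classes mod $2$, and we do not settle the problem of Sato and Tange for these
manifolds. Proposition \ref{prop:upsilon} holds in every class. What remains is
to bound the Euler number from above for surfaces which are neither
null-homologous nor characteristic.

\end{document}
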